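\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cH}{\mathcal H}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{The singular set of the distance function, Ricci curvature,
and the cut locus of Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\noindent{\bf 1.1.}\ We prove a priori bounds for the size of the set on which a
Riemannian distance function fails to be smooth. Throughout, $(M,g)$ is a smooth,
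complete, connected manifold of dimension $n\ge2$, with distance $d$.

Away from $x$, the function $u=d(x,\cdot)$ is a viscosity solution of
$$|\nabla u|=1,$$
and its singular set is the cut locus $\Cut(x)$. Itoh and Tanaka \cite{IT} proved that
this set has locally finite $(n-1)$-dimensional Hausdorff measure. Li and Nirenberg
\cite{LN} extended this to Finsler metrics, and so to convex Hamilton--Jacobi equations.
The bounds in these proofs depend on the maximum of the curvature and of its derivatives.
They give no information on a family of metrics whose curvature blows up, or on the
singular space to which the family converges.

We show that for Einstein metrics there is a bound in which neither the sectional
curvature nor the injectivity radius appears. We let both points vary, and set
$$\Sigma=\{(x,y)\in M\times M\ |\ y\in\Cut(x)\}.$$
This closed set is the complement of the largest open set on which $d^2$ is smooth.
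Let $\Sigma_\epsilon$ be the set of pairs $(x,y)$ such that
$B_\epsilon(x)\times B_\epsilon(y)$ meets $\Sigma$. Fix $o\in M$ and write $B_\rho=B_\rho(o)$.

\medskip
\noindent{\bf Theorem A.}\ {\it Let $g$ be an Einstein metric with
\begin{equation}\label{hyp}
|\Ric|\le\Lambda,\qquad \Vol(B_1)\ge v>0 .
\end{equation}
For every $\rho\ge1$ there is $C=C(n,\Lambda,v,\rho)$ such that
$$\Vol\big(\Sigma_\epsilon\cap(B_\rho\times B_\rho)\big)\le C\epsilon
\qquad\mbox{for all }0<\epsilon\le1 .$$}

\begin{cor}\label{cor}
Under the same hypotheses, $\cH^{2n-1}(\Sigma\cap(B_\rho\times B_\rho))\le C$ and
$$\int_{B_\rho}\cH^{n-1}\big(\Cut(x)\cap B_\rho\big)\,dx\le C .$$
If $\Ric=0$ and $\Vol(B_\rho)\ge v\rho^n$ for all $\rho$, one may take
$C=C(n,v)\rho^{2n-1}$ in these two bounds.
\end{cor}

\begin{rem}
A flat torus shows that the power of $\epsilon$ is optimal. The Einstein equation cannot
be dropped, even if the sectional curvature is pinched. In Appendix A we give metrics on
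$S^2$, with curvature as close to $1$ as we please, for which the mean length of the cut
locus is arbitrarily large.
\end{rem}

Let $(X,d,o)$ be a pointed Gromov--Hausdorff limit of Einstein manifolds satisfying
(\ref{hyp}). Its regular part $\mathcal R$ is an open, real analytic Einstein manifold
\cite{CC,DK}. Let $\Sigma^X$ be the complement in $X\times X$ of the largest open subset
of $\mathcal R\times\mathcal R$ on which $d^2$ is real analytic.

\medskip
\noindent{\bf Theorem A$'$.}\ {\it The estimate of Theorem A holds for $\Sigma^X$, with
the measure $\cH^n\times\cH^n$. In particular $\Sigma^X$ has finite
$(2n-1)$-dimensional measure on bounded sets, including those which meet the
singularities of $X$.}

\medskip
This applies, for example, to the singular spaces which arise as noncollapsed limits of
K\"ahler--Einstein or Calabi--Yau manifolds.

\bigskip
\noindent{\bf 1.2.}\ Behind these results is an inequality valid for every metric with a
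lower Ricci bound. Define the {\it regularity radius} $r(x)$ as the supremum of the
numbers $s\in(0,1]$ such that, at every point of $B_s(x)$, the injectivity radius is at
least $s$ and
$$|\nabla^k\Rm|\le s^{-2-k},\qquad 0\le k\le3 .$$

\begin{thm}\label{gen}
If $\Ric\ge-\Lambda$, then
$$\cH^{2n-1}\big(\Sigma\cap(B_1\times B_1)\big)\le C(n,\Lambda)\int_{B_7}r(x)^{-7/2}\,dx .$$
\end{thm}

We do not claim that $7/2$ is optimal. What matters is that it is less than $4$: by the
codimension four theorem of Cheeger and Naber \cite{ChN}, the function $r^{-q}$ has a
bounded integral on noncollapsed Einstein manifolds when $q<4$.

Two limitations should be stated. Our bounds are averages over the base point, and we do
not know whether $\cH^{n-1}(\Cut(x)\cap B_1)$ is uniformly bounded for every $x$ under
the hypotheses of Theorem A. Also, unlike \cite{LN}, we treat only Riemannian metrics.

\bigskip
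\noindent{\bf 1.3.}\ On surfaces, finiteness of the length of the cut locus is due to
Hebda \cite{He} and Itoh \cite{It}. Castelpietra and Rifford \cite{CR} gave another
approach to the theorems of \cite{IT} and \cite{LN}. Recently Alieva, Iyer, Novikov and
Ryzhik \cite{AINR} estimated the volume of tubes around the cut locus of a submanifold of
Euclidean space. Qiu, Yao and Yu \cite{QYY} showed that the cut loci of the points of an
$\epsilon$-ball sweep out volume $O(\epsilon)$. These are results for a fixed smooth
geometry, and their constants depend on it.

Under a lower Ricci bound alone, Colding and Naber \cite{CoN} and Cavalletti and Mondino
\cite[Section 5]{CM} bound the volume of the set of points which are close to the cut
locus {\it along their own geodesic}. This can be a very small part of the tube around the
cut locus, because geodesics may arrive almost tangentially. Indeed, such bounds hold
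uniformly for the metrics of Appendix A.

Theorem A does not follow by applying \cite{IT} or \cite{LN} in each ball of bounded
geometry. The cut locus in such a ball is produced by geodesics which come from far away,
and they may have crossed regions of very high curvature. Gronwall's inequality along such
a geodesic costs a factor $\exp(C\int dt/r)$, while only low powers of $1/r$ are known to
be integrable.

\bigskip
\noindent{\bf 1.4.}\ Here is the plan of the proof. Suppose that the geodesic from $x$ to
$y$, of length about $1$, remains minimizing for a further distance $\tau$ at both ends.
Let $J$ be the Jacobian of the exponential map along it. In Sections 4 and 5 we show, in
essence, that $d$ is smooth within distance
\begin{equation}\label{radius}
c\,\frac{J\,\min\{\tau,r(x),r(y)\}}{K}
\end{equation}
of $(x,y)$, where $K$ is a weighted integral of $r^{-3}$ along the geodesic.

A competing geodesic must start and end in nearly the same directions as the given one.
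This is seen by cutting a corner, as in \cite{LN}. We then show that the competitor stays
in a thin tube in which length is strictly convex. Gronwall's inequality is replaced by an
$L^2$ bound for the Hessian of the distance along the geodesic. Away from the end points
that bound is used in \cite{CoN}. We need it up to the end points, where we pay for the
distortion of Jacobi fields with the decrease of the Jacobian.

In Section 6 we integrate over all geodesics. The factor $J$ in (\ref{radius}) cancels
against the volume element, so conjugate points require no separate treatment. The proofs
are completed in Section 7.

\section{Preliminaries}

We assume $\Ric\ge-\Lambda$ from now on, and write $m=n-1$. Unless otherwise stated,
$c$ and $C$ are positive constants depending only on $n$ and $\Lambda$.

\medskip
\noindent{\bf 2.1.}\ The function $r$ is positive and $1$-Lipschitz. If $\tilde r$ is the
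regularity radius of $\tilde g=s^{-2}g$, with $s\le1$, then
\begin{equation}\label{scale}
r\le\tilde r\le r/s .
\end{equation}

\begin{lem}\label{CN}
Let $g$ be Einstein and satisfy (\ref{hyp}), and let $0<q<4$. For $z\in B_{10}$ and
$0<s\le10$,
$$\int_{B_s(z)}r^{-q}\le C(n,\Lambda,v,q)\,s^{n-q}.$$
\end{lem}

\noindent{\bf Proof.}\ Let $r'(x)$ be the largest $s\le1$ with $|\Rm|\le s^{-2}$ on
$B_s(x)$. Cheeger and Naber \cite[Theorem 1.8]{ChN} prove that on a unit ball of an
Einstein manifold with $|\Ric|\le n-1$, whose volume is bounded below, the set
$\{r'\le t\}$ has volume at most $Ct^{q'}$ for every $q'<4$. The interior derivative
estimates for Einstein metrics and the injectivity radius estimate of \cite{CGT} give
$r\ge c\,r'$, with $c$ depending also on the volume bound. Hence $r^{-q}$ has a bounded
integral on such a ball.

For small $s$ we apply this to $s^{-2}g$. The volume bound is preserved by the
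Bishop--Gromov inequality, and (\ref{scale}) gives the assertion. For the remaining $s$
use a covering. \qed

\noindent{\bf 2.2.}\ Let $\gamma:[0,L]\to M$, $L\le5$, be a unit speed geodesic which is
minimizing on an interval containing $[0,L]$ in its interior. Choose a parallel
orthonormal frame $e_1,\dots,e_m$ normal to $\gamma$. Let $R(t)$ be the matrix of
$\Rm(\cdot,\gamma')\gamma'$, so that $\tr R\ge-\Lambda$. Let $A_0,A_1$ solve $A''+RA=0$
with
$$A_0(0)=0,\quad A_0'(0)=\Id,\qquad A_1(L)=0,\quad A_1'(L)=-\Id .$$
Set
$$U=A_0'A_0^{-1},\qquad V=-A_1'A_1^{-1},\qquad H=U+V,\qquad J=\det A_0(L)>0,$$
$$j_0(t)=\frac{\det A_0(t)}{t^m},\qquad j_1(t)=\frac{\det A_1(t)}{(L-t)^m},
\qquad j=j_0j_1 .$$
The matrices $U$ and $V$ are symmetric, and $U'+U^2+R=0$. The Laplacian comparison
theorem gives
\begin{equation}\label{lap}
\tr U\le\frac mt+C,\qquad \tr V\le\frac m{L-t}+C,\qquad j_0,\ j_1,\ J\le C .
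\end{equation}
The Wronskian $A_1^TA_0'-A_1'^{\,T}A_0=A_1^THA_0$ is constant, and equals $A_0(L)$ at
$t=L$. Hence
\begin{equation}\label{wr}
J=\det A_0(t)\,\det A_1(t)\,\det H(t),\qquad 0<t<L .
\end{equation}
Also $J=\det A_1(0)$, so $J$ is unchanged when $\gamma$ is reversed.

For a Lipschitz map $Z:[0,L]\to\mathbb R^m$ vanishing at both ends, let
$$I(Z)=\int_0^L\big(|Z'|^2-\langle RZ,Z\rangle\big)dt .$$
The Riccati equation gives
\begin{equation}\label{pic}
|Z'|^2-\langle RZ,Z\rangle=|Z'-UZ|^2+\langle UZ,Z\rangle',
\end{equation}
and the same identity holds with $-V$ in place of $U$. Therefore
\begin{equation}\label{ind}
I(Z)=\int_0^L|Z'-UZ|^2dt,\qquad I(Z)\ge\langle H(t)Z(t),Z(t)\rangle .
\end{equation}
The second relation is an equality for Jacobi fields broken at $t$. Since there are no
conjugate points, it follows that $H(t)>0$.

\section{Special Coordinates}

In Sections 3--5, $\gamma:[-\tau,L+\tau]\to M$ is a minimizing unit speed geodesic, with
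$$1\le L\le4,\qquad 0<\tau\le1 .$$
We write $r(t)=r(\gamma(t))$ and $r_*=\min\{r(0),r(L)\}$. The notation of Section 2.2
refers to $\gamma|_{[0,L]}$.

For a small constant $c_1$, the map
$$\Psi(t,z)=\exp_{\gamma(t)}\Big(\sum z^ie_i(t)\Big),\qquad |z|\le c_1r(t),$$
is a coordinate system. It is a local diffeomorphism by the curvature bound. If
$\Psi(t,z)=\Psi(t',z')$, then $|t-t'|\le|z|+|z'|$ because $\gamma$ is minimizing. Between
$t$ and $t'$ the squared distance from this point to $\gamma(\cdot)$ is then strictly
convex, and it is stationary at both ends. So $t=t'$, and then $z=z'$.

In these coordinates the metric coefficients are, up to terms of higher order in $z$,
$$g_{00}=1-\langle R(t)z,z\rangle+O(|z|^3),\qquad g_{0i}=O(|z|^2),\qquad
g_{ik}=\delta_{ik}+O(|z|^2).$$
They are scalar products of Jacobi fields along $s\mapsto\Psi(t,sz)$. So, by the
definition of $r$, their derivatives of order at most three in the variable $z/r(t)$ are
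bounded by $C$. The length of a graph $t\mapsto\Psi(t,Y(t))$ is thus
$\int F(t,Y,Y')dt$, where
$$F(t,z,p)=1+\tfrac12|p|^2-\tfrac12\langle R(t)z,z\rangle+N(t,z,p).$$
Put $\omega=|z|/r(t)+|p|$, and let $D$ denote differentiation in $(z/r(t),p)$ at fixed
$t$. Then, for $\omega\le c_1$,
\begin{equation}\label{N}
|N|\le C\omega^3,\qquad |DN|\le C\omega^2,\qquad |D^2N|\le C\omega .
\end{equation}

Along a graph we write $\omega(t)=|Y(t)|/r(t)+|Y'(t)|$ and $P=F_p(t,Y,Y')$. The graph is a
geodesic when
\begin{equation}\label{EL}
Y'=P-N_p,\qquad P'=-RY+N_z .
\end{equation}
Here $|N_p|\le C\omega^2$ and $|N_z|\le C\omega^2/r$. Gronwall's inequality on a short
interval gives the following.

\begin{lem}\label{loc}
If a geodesic is a graph near $t_1$ and $\omega(t_1)\le c$, then it continues as a graph
for $|t-t_1|\le r(t_1)/10$, within the range of the coordinates, and
$\omega(t)\le C\omega(t_1)$ there.
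\end{lem}

\section{Main Estimates I}

This section concerns Jacobi fields. We work on $(0,L/2]$; the corresponding statements on
$[L/2,L)$ follow by reversing $\gamma$. Set
$$t_0=\frac{r(0)}{10},\qquad E(t)=U(t)-\frac{\Id}t,\qquad a(t)=\int_0^t\|E(s)\|ds .$$
We write $\|\cdot\|$ for the operator norm and $|\cdot|$ for the Hilbert--Schmidt norm.

\begin{lem}\label{U}
We have $\|E\|\le C/r$ on $(0,L/2]$ and $a(2t_0)\le C$. On $[t_0,L/2]$ we have
$\|U\|+1/t\le C/r$.
\end{lem}

\noindent{\bf Proof.}\ For $t\le2t_0$, Hessian comparison gives $\|E\|\le Ct/r(0)^2$. For
$t\ge t_0$ we have $r(t)\le r(0)+t\le11t$. So $U$ solves the Riccati equation on an
interval of radius $c\,r(t)$ about $t$, on which $\|R\|\le C/r(t)^2$. Comparison from the
left end of this interval bounds $U(t)$ above by $C/r(t)$. Comparison from the right end
bounds it below by $-C/r(t)$. \qed

The bound of Lemma \ref{U} would only give $a\le C\int dt/r$. The next lemma is much
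stronger, since the curvature between the end points does not enter it.

\begin{lem}\label{dist}
For $\theta\in\{\frac12,1\}$ and $0<t\le L/2$,
$$e^{a(t)}j_0(t)^\theta\le C\,r(0)^{-1/(4\theta)} .$$
\end{lem}

\noindent{\bf Proof.}\ We have $\tr E=(\log j_0)'$ and $E'+E^2+2E/t+R=0$. Hence
$(t^2\tr E)'\le-t^2|E|^2+\Lambda t^2$, and
\begin{equation}\label{ric}
\tr E(t)\le-\frac1{t^2}\int_0^ts^2|E|^2ds+Ct .
\end{equation}
Since $H>0$, (\ref{lap}) gives $\tr U\ge-\tr V\ge-C$. So $\tr E\ge-C/t$, and (\ref{ric})
yields $\int_0^ts^2|E|^2ds\le Ct$. By the Schwarz inequality,
\begin{equation}\label{last}
\int_{t/2}^t\|E\|ds\le C .
\end{equation}
Integrating (\ref{ric}) once more, we obtain
\begin{equation}\label{drop}
\int_0^ts\Big(1-\frac st\Big)|E|^2ds\le-\log j_0(t)+C .
\end{equation}

If $t\le2t_0$, the assertion follows from Lemma \ref{U} and (\ref{lap}). Otherwise we use,
on $[t_0,t/2]$, the inequality
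$$\|E\|\le\theta s\Big(1-\frac st\Big)|E|^2
+\frac1{4\theta}\Big(\frac1s+\frac1{t-s}\Big).$$
Together with $a(t_0)\le C$, (\ref{last}) and (\ref{drop}), this gives
$$a(t)\le-\theta\log j_0(t)+\frac1{4\theta}\log\frac1{r(0)}+C .$$
\qed

\begin{lem}\label{green}
For $0<t\le L/2$ we have $j(t)\ge cJ$ and, for $Z$ as in Section 2.2,
$$|Z(t)|^2\le C\,\frac{t\,j(t)}J\,I(Z).$$
\end{lem}

\noindent{\bf Proof.}\ Let $\lambda$ be the least eigenvalue of $H(t)$. All the eigenvalues
are positive, and by (\ref{lap}) they are at most $C/t$. By (\ref{wr}),
$$J\le Ct^mj(t)\,\lambda\,t^{1-m}=Ct\,j(t)\lambda .$$
The first assertion follows from $\lambda\le C/t$, and the second from (\ref{ind}). \qed

We now define the quantity $K$ in (\ref{radius}). Put
$$b(t)=(t+r(0))\,e^{a(t)},\qquad
K_0=\int_0^{L/2}(t+r(0))\,\frac{b(t)\,j(t)}{r(t)^3}\,dt .$$
Let $K_1$ be the same integral for the reversed geodesic, and let $K=K_0+K_1$.

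\begin{lem}\label{sup}
On $[0,L/2]$ we have $1\le b/r\le CK/J$.
\end{lem}

\noindent{\bf Proof.}\ The lower bound holds because $r(t)\le t+r(0)$. Take an interval in
$[0,L/2]$ of length $r(t)/4$ which contains $t$. On it $r(s)$, $s+r(0)$ and, by Lemma
\ref{U}, $e^{a(s)}$ are comparable with their values at $t$. Since $j\ge cJ$,
$$K_0\ge cJ\,(t+r(0))\,b(t)\,r(t)^{-2}\ge cJ\,b(t)/r(t).$$
\qed

\begin{lem}\label{K}
We have
\begin{equation}\label{K1}
K\le C\,r_*^{-1/4}\int_0^L\frac{dt}{r(t)^3},
\end{equation}
\begin{equation}\label{K2}
\frac K{r_*}\le C\int_0^L\Big(1+\frac{t^4j_0(t)}{r(0)^3}
+\frac{(L-t)^4j_1(t)}{r(L)^3}\Big)\frac{dt}{r(t)^3}.
\end{equation}
\end{lem}

\noindent{\bf Proof.}\ By symmetry it suffices to treat $K_0$. Lemma \ref{dist} with
$\theta=1$ gives (\ref{K1}). With $\theta=\frac12$ it gives
$e^aj\le Cr_*^{-1/2}j^{1/2}$. So
$$\frac{(t+r(0))\,b\,j}{r_*}\le C\,\frac{(t+r(0))^2j^{1/2}}{r_*^{3/2}}
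\le C+C(t+r(0))^4\,j\,\Big(\frac1{r(0)^3}+\frac1{r(L)^3}\Big).$$
Now use $j_0,j_1\le C$, $r\le1$ and $L-t\ge\frac12$ to obtain (\ref{K2}). \qed

\section{Main Estimates II}

We come to the precise form of (\ref{radius}). Let $\ell=\min\{\tau,r_*\}$.

\begin{prop}\label{key}
There is $c_0=c_0(n,\Lambda)>0$ such that if $\epsilon>0$ and
$$\epsilon K\le c_0\,J\ell,$$
then $(\gamma(2\epsilon),\gamma(L-2\epsilon))\notin\Sigma_\epsilon$.
\end{prop}

\noindent{\bf Proof.}\ Put $\beta=\epsilon/\ell$, so that $\beta K/J\le c_0$. By Lemma
\ref{sup}, $\beta\le Cc_0$. The constants $C$ below do not depend on $c_0$, which is chosen
small at the end.

Let $x'\in B_\epsilon(\gamma(2\epsilon))$ and $y'\in B_\epsilon(\gamma(L-2\epsilon))$.
Projecting to $\gamma$, we write
$$x'=\Psi(s_0,z_0),\quad y'=\Psi(s_1,z_1),\qquad
|z_0|,|z_1|\le\epsilon,\quad s_0,\ L-s_1\in[0,4\epsilon].$$
Let $\sigma$ be a minimizing geodesic from $x'$ to $y'$. We must show that $\sigma$ is
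unique and that its end points are not conjugate.

\medskip
\noindent{\it Step 1. The initial direction.}\ Let $x_\pm=\gamma(s_0\pm\ell/10)$ and
$y_\pm=\gamma(s_1\pm\ell/10)$. On the coordinate segments joining $x_\pm$ to $x'$, and
$y_\pm$ to $y'$, we have $\omega\le C\beta$. Hence
$$d(x_\pm,x'),\ d(y_\pm,y')\le\frac\ell{10}+C\ell\beta^2 .$$
Going through $x_+$ and $y_-$, we find $d(x',y')\le s_1-s_0+C\ell\beta^2$. So the broken
geodesic with vertices $x_-,x',y',y_+$, whose middle part is $\sigma$, has length at most
$$d(x_-,y_+)+C\ell\beta^2 .$$
Here we used that $\gamma$ is minimizing between $x_-$ and $y_+$.

Let $\vartheta$ be the angle through which this path turns at $x'$. The curvature on
$B_\ell(\gamma(0))$ is bounded by $\ell^{-2}$. By hinge comparison, cutting the corner at
$x'$ shortens the path by at least $c\ell\vartheta^2$. Thus $\vartheta\le C\beta$.

The gradient of $d(x_-,\cdot)$ is $(C/\ell)$-Lipschitz near $\gamma(s_0)$. So the first
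part of the path arrives at $x'$ at an angle at most $C\beta$ with $\partial_t$. It follows
that $\sigma$ starts as a graph $Y$ with $\omega(s_0)\le C\beta$. By Lemma \ref{loc},
\begin{equation}\label{start}
\omega\le C\beta\quad\mbox{on }[s_0,t_0].
\end{equation}

\noindent{\it Step 2. From $t_0$ to $L/2$.}\ We follow the same geodesic as long as
$\omega\le c_1$ and $t\le L/2$. Set $Q=P-UY$. From (\ref{EL}) and the Riccati equation,
$$\Big(\frac Yt\Big)'=\frac{EY+Q-N_p}t,\qquad Q'=-\frac Qt-EQ+N_z+UN_p .$$
Let $\psi=|Y|/t+|Q|$. When we add the inequalities for $(|Y|/t)'$ and $|Q|'$, the terms
$\pm|Q|/t$ cancel. By Lemma \ref{U}, almost everywhere,
$$\psi'\le\|E\|\psi+C\,\frac{\omega^2}r .$$
Also $Y'=UY+Q-N_p$ and $|N_p|\le\omega/2$ if $c_1$ is small. So $\omega\le Ct\psi/r$.
Consequently $\phi=e^{-a}\psi$ satisfies
$$\phi'\le C\,\frac{t^2e^a}{r^3}\,\phi^2,\qquad \phi(t_0)\le C\beta .$$
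Since $j\ge cJ$,
$$\beta\int_{t_0}^{L/2}\frac{t^2e^a}{r^3}\,dt\le C\,\frac{\beta K}J\le Cc_0 .$$
For small $c_0$ we conclude that $\phi\le C\beta$. With (\ref{start}) and Lemma \ref{sup},
this gives
\begin{equation}\label{tube}
\omega(t)\le\bar\omega(t):=C_1\beta\,\frac{b(t)}{r(t)}\le Cc_0 ,
\end{equation}
where $C_1=C_1(n,\Lambda)$. The right side is less than $c_1$ for small $c_0$. So the graph
extends to $t=L/2$, and (\ref{tube}) holds on $[s_0,L/2]$. As $F$ is close to $1$, this arc
is shorter than $d(x',y')$, and is therefore part of $\sigma$.

\medskip
\noindent{\it Step 3. The two halves fit together.}\ In the same way, starting from $y'$, a
part of $\sigma$ is a graph over $[L/2,s_1]$. It satisfies $\omega\le\bar\omega$, where on
the second half $\bar\omega$ is defined from the reversed geodesic.

The two graphs meet the slice $t=L/2$ at two points of $\sigma$ whose distance is at most
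$Cc_0\,r(L/2)$. Since $\sigma$ is minimizing, the arc of $\sigma$ between these points is
equally short. By Lemma \ref{loc}, that arc is a graph, so it meets the slice only once.
Hence the two points coincide. We have shown that every minimizing geodesic from $x'$ to
$y'$ is the graph of an element of the convex set
$$\mathcal Y=\Big\{Y\in\mathrm{Lip}([s_0,s_1],\mathbb R^m)\ \Big|\
Y(s_0)=z_0,\ Y(s_1)=z_1,\ \frac{|Y|}r+|Y'|\le\bar\omega\Big\}.$$

\noindent{\it Step 4. Length is strictly convex on $\mathcal Y$.}\ Let $Z$ be Lipschitz and
vanish at $s_0$ and $s_1$, and extend it by zero to $[0,L]$. By (\ref{N}), the second
derivative of the length at $Y\in\mathcal Y$, in the direction $Z$, is at least
\begin{equation}\label{second}
I(Z)-C\int_0^L\bar\omega\Big(\frac{|Z|^2}{r^2}+|Z'|^2\Big)dt .
\end{equation}
We estimate the part of the integral over $[0,L/2]$; the other part is symmetric. Lemma
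\ref{green} and the definition of $K_0$ give
\begin{equation}\label{zero}
\int_0^{L/2}\bar\omega\,\frac{|Z|^2}{r^2}\,dt\le C\,\frac{\beta K}J\,I(Z)\le Cc_0I(Z).
\end{equation}
On $[t_0,L/2]$ we have $|Z'|^2\le2|Z'-UZ|^2+C|Z|^2/r^2$. By (\ref{ind}), (\ref{tube}) and
(\ref{zero}),
$$\int_{t_0}^{L/2}\bar\omega|Z'|^2dt\le Cc_0I(Z).$$
For $[0,t_0]$, integrate (\ref{pic}) over $[0,t_1]$ and average over $t_1\in[t_0,2t_0]$.
Using (\ref{ind}) and Lemma \ref{U}, we get
$$\int_0^{t_0}|Z'|^2dt\le I(Z)+C\int_0^{2t_0}\frac{|Z|^2}{r^2}\,dt .$$
On $[0,2t_0]$ the function $\bar\omega$ is comparable with $\beta$. So, by (\ref{zero})
again, $\int_0^{t_0}\bar\omega|Z'|^2dt\le Cc_0I(Z)$.

For small $c_0$, the expression (\ref{second}) is therefore at least $I(Z)/2$, which is
positive unless $Z=0$. So the length has at most one critical point in $\mathcal Y$, and
its second variation there is positive definite. Thus $\sigma$ is unique and its end points
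are not conjugate, that is, $(x',y')\notin\Sigma$. \qed

\section{Main Estimates III}

Let $W\subset M$ be a bounded open set and $W'$ its $5$-neighborhood. Put
$$\mathcal A=\{(x,y)\ |\ x\in W,\ 1\le d(x,y)\le3\}.$$

\begin{prop}\label{vol}
For $0<\epsilon\le1/10$,
$$\Vol(\Sigma_\epsilon\cap\mathcal A)\le C\epsilon\int_{W'}r^{-7/2}+\mathcal E(\epsilon).$$
Here $\mathcal E(\epsilon)/\epsilon\to0$ as $\epsilon\to0$, for fixed $M$ and $W$, and
\begin{equation}\label{err}
\mathcal E(\epsilon)\le C\epsilon\int_{W'}r^{-3}
+C\epsilon\iint_{x,z\in W',\ d(x,z)\le4}\frac{d(x,z)^{5-n}}{r(x)^3r(z)^3}\,dx\,dz .
\end{equation}
\end{prop}

\noindent{\bf Proof.}\ For a unit tangent vector $\xi$, let $\gamma_\xi$ be the geodesic with
$\gamma_\xi'(0)=\xi$. Let $h_*(\xi)$ be the supremum of the $h$ for which $\gamma_\xi$ is
minimizing on $[-h,h]$. For $0<h<h_*$, write $J(\xi,h)$ for the Jacobian of this segment.
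The map
$$(\xi,h)\mapsto(\gamma_\xi(-h),\gamma_\xi(h))$$
is a bijection from $\{0<h<h_*\}$ onto the complement of $\Sigma$ and the diagonal, both of
which are null sets. The Liouville measure $\mu$ is invariant under the geodesic flow. So
polar coordinates give
$$dx\,dy=2J(\xi,h)\,d\mu(\xi)\,dh .$$
For pairs in $\mathcal A$ we have $\frac12\le h\le\frac32$, and $\xi$ belongs to the set $G$
of unit vectors based within distance $\frac32$ of $W$.

The derivative $\partial_h\log J$ is a sum of two terms $\tr U(L)$, one for each orientation
of the segment. For $\frac12\le h\le2$, (\ref{lap}) gives
\begin{equation}\label{mono}
\partial_h\log J\le C .
\end{equation}
If $h+\epsilon<h_*$, we may prolong the segment by $\epsilon$ and use $\tr U\ge-\tr V$. This
gives
\begin{equation}\label{slow}
\partial_h\log J\ge-C/\epsilon .
\end{equation}

The pairs in $\mathcal A$ with $h>h_*-4\epsilon$ have volume at most
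$C\epsilon\,\mu(G)\le C\epsilon\int_{W'}r^{-7/2}$. For the other pairs, (\ref{slow}) gives
$J(\xi,h)\le CJ(\xi,h+2\epsilon)$. If such a pair lies in $\Sigma_\epsilon$, the hypothesis
of Proposition \ref{key} must fail for the segment $(\xi,h+2\epsilon)$. After renaming
$h+2\epsilon$ as $h$, it remains to estimate
$$\int_G\int_{1/2}^{\min\{2,h_*\}}J\ {\bf 1}\big\{c_0J\min\{\tau,r_*\}<\epsilon K\big\}
\,dh\,d\mu,\qquad \tau=\min\{1,h_*-h\}.$$
We consider separately the sets where $c_0J\tau<\epsilon K$ and where $c_0Jr_*<\epsilon K$.

\medskip
\noindent{\it The first set.}\ Let
$$\Theta(\xi)=\int_{-3}^3r(\gamma_\xi(t))^{-7/2}dt\ \ge1 .$$
As $r$ is $1$-Lipschitz, $\Theta\ge c\,r_*^{-5/2}$. By (\ref{K1}) and H\"older's inequality,
$$K\le C\,\Theta^{1/10}\,\Theta^{6/7}\le C\Theta .$$
Fix $\xi$, and let $h_1$ be any value of $h$ in the first set. By (\ref{mono}),
$$\int_{h_1}^{\min\{2,h_*\}}J\,dh\le CJ(\xi,h_1)\,\tau(h_1)\le C\epsilon\,\Theta(\xi).$$
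Let $h_1$ decrease to the infimum of such values, and integrate over $G$. By the invariance
of $\mu$, the first set contributes at most $C\epsilon\int_{W'}r^{-7/2}$.

\medskip
\noindent{\it The second set.}\ Call its contribution $\mathcal E(\epsilon)$. Then
$$\mathcal E(\epsilon)\le C\epsilon\iint\frac K{r_*}\ {\bf 1}\{c_0Jr_*<\epsilon K\}\,dh\,d\mu .$$
For fixed $M$ and $W$ the function $K/r_*$ is bounded, by (\ref{K1}), and $J>0$. So
$\mathcal E(\epsilon)/\epsilon\to0$ by dominated convergence.

To prove (\ref{err}), drop the indicator function and insert (\ref{K2}). The first term of
(\ref{K2}) contributes at most $C\int_{W'}r^{-3}$. In the second term, fix $h$ and replace
$\xi$ by the velocity $\eta$ at the initial point $x$ of the segment. This preserves $\mu$.
With $z=\gamma_\eta(t)$ we have
$$t^mj_0(t)\,d\mu(\eta)\,dt=dx\,dz,\qquad t=d(x,z),$$
and almost every pair $(x,z)$ arises at most once. Since $4-m=5-n$, we obtain the double
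integral in (\ref{err}). The third term is treated in the same way from the other end. \qed

\section{Proofs of the Theorems}

For a compact set $S\subset M\times M$, let $S_\epsilon$ be defined like $\Sigma_\epsilon$.
Taking a maximal $2\epsilon$-separated subset of $S$, one sees that
\begin{equation}\label{haus}
\cH^{2n-1}(S)\le C(n)\liminf_{\epsilon\to0}\frac{\Vol(S_\epsilon)}\epsilon .
\end{equation}

\noindent{\bf Proof of Theorem \ref{gen}.}\ For $s=2^{-k}$, $k\ge0$, let
$$S^s=\Big\{(x,y)\in\Sigma\ \Big|\ x\in\overline{B_1},\
\tfrac54s\le d(x,y)\le\tfrac52s\Big\}.$$
These sets cover $\Sigma\cap(B_1\times B_1)$. Apply Proposition \ref{vol} to the metric
$s^{-2}g$, whose Ricci curvature is again at least $-\Lambda$. For $W$ we take the $g$-ball
$B_2$, so that $W'\subset B_7$. For small $\epsilon$ the $\epsilon$-neighborhood of $S^s$
lies in $\mathcal A$. Using (\ref{haus}) and (\ref{scale}), and returning to $g$, we find
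$$\cH^{2n-1}(S^s)\le Cs^{2n-1}\,s^{-n}\int_{B_7}r^{-7/2}.$$
Since $n\ge2$, we may sum over $k$. \qed

\noindent{\bf Proof of Theorem A.}\ By scaling we may assume $\rho=1$. Constants may now
depend on $v$. Take $W=B_1$ in Proposition \ref{vol}. By Lemma \ref{CN} the integrals of
$r^{-7/2}$ and $r^{-3}$ over $W'$ are bounded. For $z\in W'$, the same lemma gives
$$\int_{B_4(z)}\frac{d(x,z)^{5-n}}{r(x)^3}\,dx\le C\sum_{i\ge-2}2^{-i(5-n)}\,2^{-i(n-3)}\le C .$$
So the double integral in (\ref{err}) is bounded as well. Hence
\begin{equation}\label{unit}
\Vol(\Sigma_\epsilon\cap\mathcal A)\le C\epsilon .
\end{equation}
This holds for all $\epsilon>0$, since for $\epsilon>1/10$ it follows from
$\Vol(\mathcal A)\le C$.

Let $s=2^{-k}$, $k\ge0$, and cover $B_1$ by at most $Cs^{-n}$ balls of radius $s$ centered in
$B_1$. In the metric $s^{-2}g$ each of them is a unit ball of volume at least $c$, so
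(\ref{unit}) applies to it. Therefore
$$\Vol\{(x,y)\in\Sigma_\epsilon\ |\ x\in B_1,\ s\le d(x,y)\le3s\}
\le Cs^{-n}\,s^{2n}\,\frac\epsilon s=C\epsilon s^{n-1}.$$
Summing over $k$ proves the theorem. \qed

The first bound in Corollary \ref{cor} follows from Theorem A and (\ref{haus}). The second
follows from the first by the coarea inequality \cite[2.10.25]{Fe}, applied to the projection
$(x,y)\mapsto x$. The Ricci-flat case follows by scaling.

\medskip
\noindent{\bf Proof of Theorem A$'$.}\ Let $M_i\to X$, and let $\Sigma^i$ be the singular set
for $M_i$. We use three known facts.
\begin{itemize}
\item The volume measures converge to $\cH^n$, and the metrics converge smoothly on compact
subsets of $\mathcal R$ \cite{CC}.
\item The $\epsilon$-neighborhood of $X\setminus\mathcal R$ has volume at most $C\epsilon^3$ in
$B_\rho$ \cite{ChN}.
\item If a limit of minimizing geodesics of the $M_i$ contains a point of $\mathcal R$, then all
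its interior points lie in $\mathcal R$ \cite[Section 1.2]{CoN}.
\end{itemize}
By the second fact it suffices to estimate the neighborhood of
$\Sigma'=\Sigma^X\cap(\mathcal R\times\mathcal R)$. This set does not meet the diagonal. We claim
that each of its points $(x,y)$ is a limit of points of $\Sigma^i$.

Suppose not. Then there are $\delta>0$ and, along a subsequence, pairs $(x_i,y_i)\to(x,y)$ with
$(x_i,y_i)\notin\Sigma^i_\delta$. The minimizing geodesic from $x_i$ to $y_i$ remains minimizing
when prolonged by $\delta/2$ at both ends. By the third fact, a limit of these is a minimizing
geodesic $\gamma$ which lies in $\mathcal R$ between $x$ and $y$, and which extends in
$\mathcal R$ beyond both. In particular $x$ and $y$ are not conjugate along $\gamma$.

Any shortest path from $x$ to $y$, preceded by the part of $\gamma$ before $x$, is minimizing and
has no corner at $x$. So it coincides with $\gamma$. Since $X$ is proper, shortest paths between
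points near $x$ and $y$ are then uniformly close to $\gamma$. They lie in $\mathcal R$, and their
initial velocities are close to that of $\gamma$. By the inverse function theorem, $d$ is real
analytic near $(x,y)$. This contradiction proves the claim.

Now take a compact subset of $\Sigma'_\epsilon\cap(B_\rho\times B_\rho)$. By the claim, for large
$i$ the points of $M_i\times M_i$ which are close to this subset lie in
$\Sigma^i_\epsilon\cap(B_\rho\times B_\rho)$. Volume convergence and Theorem A give the required
estimate. The bound on Hausdorff measure follows as in (\ref{haus}), because $\epsilon$-balls
centered in $B_\rho$ have volume at least $c\epsilon^n$. \qed

\section{Appendix A}

We show that bounds on curvature, volume and injectivity radius do not control the mean size of
the cut locus. On $S^2$, with height $u\in[-1,1]$ and longitude $\theta$, consider metrics of the
form used for Zoll surfaces \cite[Chapter 4]{Be}:
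$$g_\delta=(1+f(u))^2\frac{du^2}{1-u^2}+(1-u^2)\,d\theta^2,\qquad
f(u)=\delta\chi(u)\cos\frac u\delta .$$
Here $\eta>0$ is small and fixed. The function $\chi$ is smooth, satisfies $0\le\chi\le\eta$, is
supported in $|u|<0.9$, and equals $\eta$ for $|u|\le3/4$. We let $\delta\to0$, and constants may
depend on $\chi$. The Gauss curvature is
$$\mathcal K=\frac{1+f-uf'}{(1+f)^3}=1+q(u)+O(\delta),\qquad q(u)=u\chi(u)\sin\frac u\delta .$$
Thus $|\mathcal K-1|\le2\eta$ for small $\delta$. The area tends to $4\pi$, and the injectivity
radius is bounded below by Klingenberg's theorem.

\begin{prop}
If $\delta$ is small and $|u(x)|\le1/10$, then $\cH^1(\Cut(x))\ge c\,\delta^{-1/2}$.
\end{prop}

\noindent{\bf Proof.}\ Let $t$ be arc length on a geodesic from $x$, and define $s$ by
$dt=(1+f)ds$. With $\nu$ the Clairaut constant and $\kappa=\sqrt{1-\nu^2}$, the geodesic equations
give
$$u=\kappa\sin(s+s_0),\qquad \frac{d\theta}{ds}=\frac{(1+f)\nu}{1-u^2}.$$
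For $t\le4$, we thus have $t=s+O(\delta)$, and the geodesic stays within $O(\delta)$ of the great
circle which leaves $x$ at the same angle $\alpha$ with the parallel.

Let $\alpha\in[\pi/8,\pi/5]$. Then $\frac13\le\kappa\le\frac23$, $d\kappa/d\alpha\ge c$ and
$|s_0|\le\frac13$. On $[0,4]$ the function $u(s)$ has the single critical point $s_*=\pi/2-s_0$,
which is nondegenerate. By van der Corput's lemma,
$$\int_0^t(\mathcal K-1)\,dt'=O(\sqrt\delta),\qquad 0\le t\le\pi .$$
The Jacobi field $w$ with $w(0)=0$, $w'(0)=1$ satisfies
$$w(t)=\sin t-\int_0^t\sin(t-t')\,(\mathcal K-1)\,w\,dt' .$$
One integration by parts shows that $w-\sin t=O(\sqrt\delta)$ in $C^1[0,\pi]$. A second one,
followed by stationary phase, gives
\begin{align*}
w(\pi)&=-\int_0^\pi q(u(s))\sin^2s\,ds+O(\delta)\\
&=-\eta\sqrt{2\pi\kappa\delta}\,\sin^2s_*\,\sin\Big(\frac\kappa\delta-\frac\pi4\Big)+O(\delta).
\end{align*}
Hence there is $c_*>0$ with the following property. Every subinterval of $[\pi/8,\pi/5]$ of length
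$C\delta$ contains an $\alpha$ whose geodesic has a conjugate point before time
$\pi-3c_*\sqrt\delta$.

Let $\Omega$ consist of the points at round distance $\pi-\varrho$ from $x$, where
$c_*\sqrt\delta\le\varrho\le2c_*\sqrt\delta$, on the great circles whose angle $\alpha$ lies in the
middle third of $[\pi/8,\pi/5]$. Its area is at least $c\delta$. For $z\in\Omega$ we have
$T:=d(x,z)=\pi-\varrho+O(\delta)$. A minimizing geodesic from $x$ to $z$ has initial angle
$\alpha'=\alpha+O(\sqrt\delta)$, since it stays within $O(\delta)$ of its great circle.

The cut time in the direction $\alpha'$ is at least $T$. In some direction within $C\delta$ of
$\alpha'$ it is less than $T$. By continuity it equals $T$ in an intermediate direction. As the
direction varies, the end point at time $T$ moves with speed $|w(T)|\le C\sqrt\delta$. So $\Cut(x)$
contains a point within $C\delta^{3/2}$ of $z$.

There are therefore at least $c\delta^{-2}$ points of $\Cut(x)$ at mutual distances at least
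$\delta^{3/2}$. Since $\Cut(x)$ is connected, its length is at least $c\delta^{-2}\delta^{3/2}$.
\qed

Products with a flat torus give examples with bounded curvature and injectivity radius in every
dimension $n\ge2$.

\end{document}
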